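\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}

\title{The two smoothings of a Calabi--Yau threefold of degree $19$ in $\PP^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coughlan, Go{\l}{\c e}biowski, G.~Kapustka and M.~Kapustka constructed a singular threefold of degree $19$ in $\PP^7$ and stated that it has two Calabi--Yau smoothings, with Hodge numbers $(2,37)$ and $(2,36)$. We give a short, computer-free proof that the two smoothings exist. The proof also shows that the Hodge numbers must be corrected to $(1,36)$ and $(1,35)$: every smoothing has $h^{1,1}=1$.
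\end{abstract}

\maketitle

\section{Introduction}
We work over $\C$ and call a smooth projective threefold \emph{Calabi--Yau} if its canonical bundle is trivial and $h^1(\oo)=0$. A projective variety is \emph{arithmetically Gorenstein} (aG) if its homogeneous coordinate ring is Gorenstein. In codimension $3$ such varieties are Pfaffian \cite{BE}. In codimension $4$, Coughlan, Go{\l}{\c e}biowski, G.~Kapustka and M.~Kapustka \cite{CGKK} listed eleven families of aG Calabi--Yau threefolds in $\PP^7$.

Their main theorem \cite[Thm.~4.13]{CGKK} concerns a singular threefold $X_{19}\subset\PP^7$, the unprojection of a sextic del Pezzo surface in a nodal Pfaffian threefold $Y_{13}\subset\PP^6$. It asserts that $X_{19}$ has two Calabi--Yau smoothings, whose fibres $X_1,X_2$ have $h^{1,1}=2$ and $h^{1,2}(X_1)=h^{1,2}(X_2)+1=37$. The argument uses a Cremona model of a Pfaffian fivefold, the Lefschetz theorem of Ravindra--Srinivas, Macaulay2, and Namikawa's smoothing theorem \cite[Thm.~10]{N}.

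The purpose of this note is to give a simpler proof, and with it a necessary correction. We prove in full that both smoothings exist, with aG fibres in $\PP^7$, and that $h^{1,2}(X_1)=h^{1,2}(X_2)+1$. \emph{We do not prove the printed values of the Hodge numbers, because they are false.} Theorem~\ref{main} gives the correct values and shows that no smoothing of $X_{19}$ has $h^{1,1}=2$. Remark~\ref{error} locates the step of \cite{CGKK} that fails.

Everything follows from one fact: the smooth locus of $X_{19}$ has $b_2=1$. We see this by writing an open part of $Y_{13}$ as a general linear section of the total space of a vector bundle. By Serre duality, $H^1$ of the equisingular normal sheaf of $X_{19}$ then vanishes, so every deformation of the singular point extends to $X_{19}$ inside $\PP^7$. The same fact gives $h^{1,1}$, and an Euler number gives $h^{1,2}$.

The method of contracting a del Pezzo surface and smoothing the result is developed in \cite{KK}, \cite{K}. The link between smoothability and divisor classes goes back to Friedman \cite{Fr}, Gross \cite{Gro} and Namikawa \cite{N}; see Wuebben \cite{W} for a recent general criterion for del Pezzo cone points. Lemma~\ref{vanishing} is an embedded version of their idea, but we need none of their theorems. The construction of $X_{19}$ and the idea of using the map given by the $2\times2$ minors come from \cite{CGKK}. No result of that paper is assumed.

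\section{Preliminaries}
Singular cohomology has complex coefficients, and $e$ is the topological Euler number. A \emph{smoothing} of a projective variety is a flat proper family over a small disc, with that variety as central fibre and all other fibres smooth.

\subsection{A Lefschetz theorem}
We use the following case of the Lefschetz theorem with large fibres \cite[Part~II, \S1.1]{GM}.

\begin{thm}[Goresky--MacPherson]\label{lefschetz}
Let $Z$ be a smooth connected variety of dimension $n$, and let $g\colon Z\to\PP^r$ be a morphism, not necessarily proper, with $\dim(Z\times_{\PP^r}Z)\le n$. If $\Lambda\subset\PP^r$ is a general linear subspace of codimension $c$, then $H^i(Z)\to H^i(g^{-1}\Lambda)$ is an isomorphism for $i<n-c$.
\end{thm}

The hypothesis says that the points of $\PP^r$ with $k$-dimensional fibre form a set of dimension at most $n-2k$. The bound in \cite{GM} then makes the pair $(Z,g^{-1}\Lambda)$ $(n-c)$-connected.

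\subsection{The del Pezzo cone}\label{cone}
Let $S\subset\PP^6$ be the smooth del Pezzo surface of degree $6$. It is aG and toric, with $\omega_S=\oo_S(-1)$, $T_S=\Omega^1_S(1)$ and $e(S)=6$. Using Bott vanishing \cite[Thm.~9.3.1]{CLS} and Serre duality for the second group, we have
\begin{equation}\label{bott}
H^1(\oo_S(k))=0\ \text{ for all }k,\qquad H^1(\Omega^1_S(k))=0\ \text{ for }k\ne0 .
\end{equation}

Grauert's criterion \cite[\S4]{Gra} concerns a compact smooth divisor $D$ with negative normal bundle $N$. If $H^1(N^{-k})=H^1(T_D\otimes N^{-k})=0$ for all $k\ge1$, then a neighbourhood of $D$ is biholomorphic to a neighbourhood of the zero section of $N$. By \eqref{bott}, contracting a copy of $S$ with normal bundle $\oo_S(-1)$ therefore gives the vertex of the affine cone over $S$. This is a rational Gorenstein singularity.

The cone has two classical smoothings, obtained by sweeping out \cite{P}. The surface $S$ is a hyperplane section $\ell=0$ of each of the aG threefolds
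\[
F_1=(1,1)\subset\PP^2\times\PP^2,\qquad F_2=\PP^1\times\PP^1\times\PP^1
\]
in $\PP^7$. The function $\ell$ on the affine cone over $F_i$ smooths the cone over $S$. By homogeneity its Milnor fibre $B_i$ is homotopy equivalent to $F_i\setminus S$, so
\begin{equation}\label{milnor}
e(B_1)=6-6=0,\qquad e(B_2)=8-6=2 .
\end{equation}

\subsection{Deformations and Betti numbers}
Let $X\subset\PP^n$ be a projective threefold with a single singular point $p$, and put $U=X\setminus\{p\}$. The \emph{equisingular normal sheaf} $\N'$ is defined by
\begin{equation}\label{normal}
0\to T_X\to T_{\PP^n}|_X\to\N'\to0 .
\end{equation}
It is a subsheaf of the normal sheaf, equal to it on $U$. The next two lemmas are standard.

\begin{lem}\label{glue}
If $H^1(\N')=0$, then every deformation of the germ $(X,p)$ is induced by a deformation of $X$ in $\PP^n$.
\end{lem}

\begin{proof}
Let $A'\to A$ be a surjection of Artin local $\C$-algebras with one-dimensional kernel. Suppose we are given a deformation $X_A\subset\PP^n_A$ and a lifting to $A'$ of its germ at $p$. Cover $X$ by small open sets, only one of which contains $p$. On that set, embed the given lifting by lifting the coordinates. On the other sets, which are smooth, choose any embedded liftings.

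Two embedded liftings differ by a section of the normal sheaf \cite[Thm.~6.2]{H}. All overlaps lie in $U$, so the differences form a cocycle in $\N'$. It is a coboundary, so the liftings glue after correction by sections of $\N'$. Near $p$ such a section comes from an ambient vector field, and does not change the abstract deformation of the germ.

Thus the map from the Hilbert scheme at $[X]$ to the base of the semiuniversal deformation of $(X,p)$ is smooth. A smooth map of analytic germs has a section.
\end{proof}

\begin{lem}\label{betti}
Let $X_t$ be a smooth fibre of a smoothing of $X$, with Milnor fibre $B$ at $p$. Then $b_2(X_t)\le b_2(U)$ and $e(X_t)=e(U)+e(B)$.
\end{lem}

\begin{proof}
We have $X_t=U'\cup B$, where $U'$ is homotopy equivalent to $U$ and $U'\cap B=\partial B$ is a closed $5$-manifold. This gives the Euler number. The interior of $B$ is a Stein threefold, so
\[
H^2(X_t,U')=H^2(B,\partial B)=H_4(B)=0 .
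\]
Hence $H^2(X_t)$ injects into $H^2(U')$.
\end{proof}

\section{The table}
Table~\ref{table} compares the invariants proved below with those assigned to the two smoothings in \cite{CGKK}. The numbering is that of \cite[Table~1]{CGKK}. We make no claim about the threefolds of degree $19$ constructed there by bilinkage.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccc}
\hline
No. & Deg. & Milnor fibre & $e$ & $(h^{1,1},h^{1,2})$ & Stated in \cite{CGKK}\\
\hline
9 & 19 & $F_1\setminus S$ & $-70$ & $(1,36)$ & $(2,37)$\\
10 & 19 & $F_2\setminus S$ & $-68$ & $(1,35)$ & $(2,36)$\\
\hline
\end{tabular}
\medskip
\caption{The two smoothings of $X_{19}$}\label{table}
\end{table}

\section{Degree 19}

\subsection{The construction}
We recall the construction of \cite[\S4.8]{CGKK}. Let $\PP^8$ be the space of $3\times3$ matrices $z=(z_{ij})$, and let $y_{ij}$ be the minor complementary to $z_{ij}$. The vector $y=y(z)\in\C^9$ of these minors cuts out the Segre variety $F=\PP^2\times\PP^2$. Fix a general $\PP^6\subset\PP^8$, so that $S=F\cap\PP^6$ is the sextic del Pezzo surface. Put $q=(q_1,\dots,q_4)=\alpha y$, where $\alpha$ is a general constant $4\times9$ matrix. Then $Y=Y_{13}\subset\PP^6$ is defined by the $4\times4$ Pfaffians of the skew $5\times5$ matrix with upper triangle
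\[
\begin{pmatrix}
q_1&q_2&q_3&q_4\\
&z_{31}&z_{21}&z_{22}-z_{33}\\
&&z_{11}&z_{12}\\
&&&z_{13}
\end{pmatrix}.
\]
Write $m=m(z)\in\bigwedge^2\C^4$ for the skew $4\times4$ block of linear forms. The equations of $Y$ read
\[
\Pf m=y_{33}-y_{22}=0,\qquad q\wedge m=0 .
\]
In particular $S\subset Y$.

The plane $\{m=0\}\subset\PP^8$ meets $F$ in a conic, so it meets our $\PP^6$ in one point $o\notin S$. Thus the quadric $Q=\{\Pf m=0\}\subset\PP^6$ is the cone over $\Gr(2,4)$ with vertex $o$. Let $\mathcal Q$ be the pullback to $Q\setminus\{o\}$ of the universal quotient bundle, and put $E=\mathcal Q(2)$. Then $Y\setminus\{o\}$ is the zero scheme of the section $\bar q$ of $E$ induced by $q$.

\begin{prop}\label{nodes}
The scheme $Y$ is an aG threefold of degree $13$ with $\omega_Y=\oo_Y$. Its singularities are $28$ nodes, all on $S$, and a small resolution of $Y$ has Euler number $-64$.
\end{prop}

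\begin{proof}
The entries of $m$ are local coordinates at $o$, and $q(o)\ne0$. Near $o$ the condition $q\wedge m=0$ therefore amounts to three equations with independent differentials, and it implies $\Pf m=0$. So $Y$ is a smooth threefold at $o$.

Elsewhere we use Bertini's theorem (compare \cite[Thm.~2.1]{K}). As $\alpha$ varies, the sections $\bar q$ generate $E\otimes\mathcal I_S$. Hence $Y$ is a smooth threefold off $S$. Moreover the derivative $d\bar q\colon N_{S/Q}\to E|_S$, a map from rank $3$ to rank $2$, is nowhere zero and meets the rank one locus transversally. Where it has rank $2$, $Y$ is smooth. At a point of rank one we can write
\[
\bar q=(x_3,\ x_1t_1+x_2t_2+x_3t_3),
\]
where $x_1,x_2,x_3$ are local equations of $S$ in $Q$. Transversality says that $t_1,t_2$ restrict to coordinates on $S$. So locally
\begin{equation}\label{node}
Y=\{x_1t_1+x_2t_2=0\}\subset\C^4,\qquad S=\{x_1=x_2=0\}.
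\end{equation}

To count these nodes, write $z_{ij}=u_iv_j$ on $S$. The vectors $(u_1,-u_2,u_3,0)$ and $(0,v_3,-v_2,v_1)$ lie in $\ker m=\mathcal Q^\vee$. They are independent, as their $2\times2$ minors are the entries of $m$ up to sign. Hence $\mathcal Q|_S=\oo(a)\oplus\oo(b)$, where $a,b$ are the line classes of the two planes. Put $h=a+b$, so that $ab=2$ and $h^2=c_2(S)=6$. Then
\[
c(N_{S/Q})=\frac{(1+h)^7}{(1+2h)(1+h+h^2)}=1+4h+36[\mathrm{pt}],\qquad
c(E|_S)=1+5h+38[\mathrm{pt}].
\]
By Porteous' formula the number of nodes is
\[
c_2(N_{S/Q}-E|_S)=36-120+150-38=28 .
\]

Since $Y$ has codimension $3$, its Pfaffian complex
\[
0\to\oo(-7)\to4\oo(-4)\oplus\oo(-5)\to4\oo(-3)\oplus\oo(-2)\to\mathcal I_Y\to0
\]
is exact \cite{BE}. So $Y$ is aG of degree $13$, with $\omega_Y=\oo_Y$. Replacing $q$ by four general quadrics deforms $Y$ to a threefold $Y_t$, which is smooth by the argument above. If $H$ is its hyperplane class, then $\chi(\oo_{Y_t}(H))=7$ gives $c_2H=58$. The self-intersection formula in $\PP^6$ reads
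\[
13^2=35\cdot13-7\cdot58-e(Y_t),
\]
so $e(Y_t)=-120$. A small resolution of $Y$ replaces $28$ vanishing $3$-spheres by $2$-spheres, so its Euler number is $-120+56=-64$.
\end{proof}

Let $Y'\to Y$ be the small resolution obtained by blowing up $S$ and flopping the exceptional curves. By \eqref{node}, $S$ lifts isomorphically to $Y'$ and meets each exceptional curve once, transversally. So $S$ is relatively ample and $Y'$ is projective. Let $H$ be the pullback of the hyperplane class, and put $L=H+S$. The threefold $X=X_{19}$ is the image of $Y'$ under $|L|$.

\begin{prop}\label{contraction}
The system $|L|$ contracts $S$ to a point $p$ and maps $Y'\setminus S$ isomorphically onto $U=X\setminus\{p\}$. The germ $(X,p)$ is the cone over $S$. The threefold $X\subset\PP^7$ is nondegenerate and aG of degree $19$, with $\omega_X=\oo_X$.
\end{prop}

\begin{proof}
Since $K_{Y'}=0$, adjunction gives $\oo_S(S)=\oo_S(-1)$, so $L|_S$ is trivial. Hence $L^3=H^2L=13+6=19$. As $H^1(\oo_{Y'}(H))=H^1(\oo_Y(1))=0$, there is a section $x_0$ of $L$ with no zero on $S$. Let $s$ be the equation of $S$ in $Y'$.

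The eight sections given by $x_0$ and a basis of $sH^0(\oo_Y(1))$ have no common zero, and they generate $R=\bigoplus_k H^0(kL)$. Indeed, for $1\le j\le k$, a section of $kH+jS$ agrees on $S$ with $x_0^jf$ for some form $f$ of degree $k-j$. Subtracting $x_0^jf$ and dividing by $s$ lowers $j$. For $j=0$ the section is a form of degree $k$, because $Y$ is aG.

Thus $X=\Proj R\subset\PP^7$ is projectively normal and $Y'\to X$ has connected fibres. Every curve not contained in $S$ has positive $L$-degree, which proves the first assertion. The second follows from \S\ref{cone}. The sheaf $\omega_X$ is trivial because it is trivial on $U$. Finally,
\[
H^i(\oo_X(k))=H^i(\oo_{Y'}(kL))=0\qquad(i=1,2),
\]
by Kawamata--Viehweg vanishing for $k\ne0$, and because $H^i(\oo_Y)=0$ for $k=0$. So $X$ is aG.
\end{proof}

We can now state the corrected form of \cite[Thm.~4.13]{CGKK}.

\begin{thm}\label{main}
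The threefold $X_{19}$ has two smoothings $\mathcal X_1,\mathcal X_2$ inside $\PP^7$. Their smooth fibres $X_1,X_2$ are nondegenerate aG Calabi--Yau threefolds of degree $19$, with
\[
h^{1,1}(X_1)=h^{1,1}(X_2)=1,\qquad h^{1,2}(X_1)=h^{1,2}(X_2)+1=36 .
\]
Moreover, the smooth fibres of any smoothing of $X_{19}$ have $h^{1,1}=1$.
\end{thm}

\subsection{The proof of Theorem \ref{main}}
We need two lemmas.

\begin{lem}\label{b2}
We have $b_2(U)=1$, and $H^2(Y')$ is spanned by $H$ and $S$.
\end{lem}

\begin{proof}
Put $Q^0=Q\setminus(S\cup\{o\})$ and $Y^0=Y\cap Q^0$. Consider
\[
Z=\{(z,w)\in\C^7\times\C^4:\ [z]\in Q^0,\ w\wedge m(z)=0\}\,/\,\C^*,
\]
where $\lambda\in\C^*$ acts by $(\lambda z,\lambda^2w)$. This is a vector bundle of rank $2$ over $Q^0$, so it is smooth of dimension $7$. In turn, $Q^0$ is the complement of a subvariety of codimension $3$ in a line bundle over $\Gr(2,4)$. Hence $H^2(Z)=\C H$. Define
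\[
g\colon Z\to\PP^{12},\qquad (z,w)\mapsto(y(z):w).
\]
A general linear subspace of codimension $4$ has equations $w=\alpha y$, and its preimage is exactly $Y^0$.

To apply Theorem~\ref{lefschetz} we need $\dim(Z\times_{\PP^{12}}Z)\le7$. If $g(z,w)=g(z',w')$, then $z,z',w$ determine $w'$. So it suffices to show that the pairs of distinct points $z,z'\in Q^0$ with proportional minors form a set of dimension at most $5$.

The adjugate of an invertible matrix is invertible and determines the matrix up to scale. The adjugate of a matrix of rank $2$ has rank one and determines the kernel and image of the matrix. So $z$ and $z'$ have rank $2$, with the same kernel and image. The line joining them therefore lies in a $\PP^3$ of $2\times2$ matrices, in which $F$ is cut out by the determinant. It follows that this line meets $S$ in a scheme of length $2$. It also contains $z\in Q\setminus S$, so it lies in $Q$.

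The lines spanned by length $2$ subschemes of $S$ form an irreducible family of dimension at most $4$. They do not all lie in $Q$: otherwise the bilinear form of $Q$ would vanish on $S\times S$, whereas $S$ spans $\PP^6$. So our pairs depend on at most $3+2=5$ parameters, as required.

Theorem~\ref{lefschetz}, with $n-c=3$, now gives $H^2(Y^0)=\C H$. The complement of $Y^0$ in $U$ consists of $o$ and $28$ curves, so $H^2(U)=H^2(Y^0)$. The kernel of $H^2(Y')\to H^2(U)$ is spanned by $S$.
\end{proof}

\begin{lem}\label{vanishing}
The equisingular normal sheaf of $X\subset\PP^7$ satisfies $H^1(\N')=0$.
\end{lem}

\begin{proof}
We use the Zariski topology. Since $X$ is aG, the Euler sequence gives $H^1(T_{\PP^7}|_X)=0$. By \eqref{normal}, we must show that $H^2(T_X)\to H^2(T_{\PP^7}|_X)$ is injective. The Serre dual of this map is
\[
\Ext^1(T_{\PP^7}|_X,\oo_X)\to\Ext^1(T_X,\oo_X).
\]
As $\oo_X$ has depth $3$ at $p$, these groups are unchanged by restriction to $U$. So we must show that
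\[
H^1(U,\Omega^1_{\PP^7}|_U)\to H^1(U,\Omega^1_U)
\]
is surjective. Its image contains the hyperplane class $L$, and we claim that $L$ spans the target.

For $k\ge1$, the twisted conormal sequence
\[
0\to\oo_S(1-k)\to\Omega^1_{Y'}(kS)|_S\to\Omega^1_S(-k)\to0
\]
and \eqref{bott} give $H^1(\Omega^1_{Y'}(kS)|_S)=0$. Therefore $H^1(\Omega^1_{Y'})$ surjects onto
\[
\varinjlim_k H^1(\Omega^1_{Y'}(kS))=H^1(U,\Omega^1_U).
\]
By Lemma~\ref{b2}, the space $H^1(\Omega^1_{Y'})$ is spanned by $L$ and $S$. The class of $S$ vanishes on $U$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $X_t$ be a smooth fibre of any smoothing of $X$. Since $H^1(\oo_X)=H^2(\oo_X)=0$, the same vanishing holds on $X_t$. For the same reason, the polarisation of $X$ and a nowhere vanishing section of $\omega_X$ extend to nearby fibres. So $X_t$ is a Calabi--Yau threefold, and Lemmas~\ref{betti} and~\ref{b2} give $h^{1,1}(X_t)=1$.

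By Lemmas~\ref{glue} and~\ref{vanishing}, the two smoothings of the cone in \S\ref{cone} are induced by deformations $\mathcal X_1,\mathcal X_2$ of $X$ in $\PP^7$. These are smoothings, since $p$ is the only singular point of $X$. Their fibres $X_1,X_2$ are nondegenerate and projectively normal by semicontinuity. Being Calabi--Yau, they are then aG by Kodaira vanishing.

Finally, $e(U)=e(Y')-e(S)=-70$ by Proposition~\ref{nodes}. Lemma~\ref{betti} and \eqref{milnor} give $e(X_1)=-70$ and $e(X_2)=-68$. Since $e=2(h^{1,1}-h^{1,2})$, we obtain $h^{1,2}(X_1)=36$ and $h^{1,2}(X_2)=35$.
\end{proof}

\begin{rem}\label{error}
By Lemma~\ref{b2} the class group of $Y$ has rank $2$, whereas \cite[Prop.~4.18]{CGKK} gives rank $3$. The difference arises as follows. Let $\Theta\subset\PP^8$ be the fivefold defined by the same Pfaffians, and let $\hat\Theta$ be its blow-up along $F$. The rank $3$ is computed on $\hat\Theta$ and then transferred to a section by $\PP^6$, using the assertion of \cite[Lem.~4.17]{CGKK} that $\hat\Theta\to\Theta$ is small.

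This map is not small. Let $T$ be the Cremona transformation given by $y$. The fivefold $T(\Theta)\subset\PP^7$ is defined by the maximal minors of the $3\times4$ matrix \cite[(4.4)]{CGKK}. The first two rows of that matrix are dependent on a locus of dimension at least $4$, hence on a divisor of $T(\Theta)$. As noted there, the minors of these two rows are the entries of $m$, pulled back by $T^{-1}$. So $T^{-1}$ contracts this divisor into the plane $\{m=0\}$. Its image lies in the conic $F\cap\{m=0\}$, since $T^{-1}$ has positive-dimensional fibres only over $F$. A general $\PP^6$ misses the conic, so this divisor class is lost on the section.

The divisor proposed as a third generator in \cite{CGKK} is found there to have degree $27$ and restriction $5h$ to $S$. These are the invariants of $3H-2S$.
\end{rem}

\end{document}
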